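\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\I}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\sc Sharp Limit Theory and Simultaneous Inference\\ for Time-Varying Copula Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local lag-window estimators of copula spectra are known to be asymptotically normal at one time, one frequency and one pair of quantile levels, under cumulant conditions up to order eight and smoothness conditions on joint distributions. We show that polynomial $\beta$-mixing is enough, and we determine how much of it is needed. Let $\beta(k)=O(k^{-\delta})$ with $\delta>1$, and let $n$ be the window length and $B=o(n)$ the bandwidth. The rank-based estimator satisfies a functional central limit theorem in the quantile levels whenever $B/n^{1/\delta}\to\infty$, and for nonnegative lag windows this condition is also necessary. If the centring is evaluated at the estimated quantiles, the limit theorem holds for all bandwidths when $\delta>2$, and this threshold is exact too. We then construct bootstrap confidence bands that hold simultaneously over all times, all frequencies including zero, and all pairs of quantile levels. The dependence condition under which the bands attain their rate is optimal up to an arbitrarily small power of the sample size.
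\end{abstract}

\section{Introduction}

Spectral analysis traditionally describes a time series through its autocovariances. Copula spectra use covariances between indicators of the events $\{X_t\le q(\tau)\}$ instead, where $q$ is the marginal quantile function. They require no moments, and they register tail dependence and time-irreversibility. The idea was developed for stationary processes by Hong (2000), Li (2008), Hagemann (2011) and Dette et al.\ (2015). Birr et al.\ (2017) carried it over to processes whose distribution changes slowly. Their main result, Theorem~5.1 (we quote from arXiv:1404.4605), is a central limit theorem for a local lag-window estimator with window length $n$ and bandwidth $B$.

That theorem has two limitations.
\begin{description}
\item[(i)] Besides polynomial $\beta$-mixing, it assumes summable cumulants up to order eight, twice differentiable joint distribution functions, and several restrictions on the bandwidth, among them $B^3=o(n)$. It does not say which of these are needed.
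\item[(ii)] It concerns a single time, a single frequency in $(0,\pi)$ and a single pair of quantile levels, whereas the estimator is read as a collection of time-frequency heatmaps. Birr et al.\ list inference that is uniform in time and frequency as an open problem.
\end{description}

Related questions have been studied along four lines.
\begin{description}
\item[(a)] \emph{Stationary copula spectra.} Kley et al.\ (2016) prove process convergence in the quantile levels at a fixed frequency. Goto et al.\ (2022) obtain uniform bands for the \emph{integrated} spectrum. Both assume exponentially decaying cumulants of all orders.
\item[(b)] \emph{Central limit theorems for covariance spectra.} Rosenblatt (1984) uses strong mixing together with eighth-order cumulant summability. Liu and Wu (2010) use physical dependence measures.
\item[(c)] \emph{Maximal deviations on grids.} Yang and Zhou (2022) extend the Gumbel limit of Liu and Wu (2010) to time-varying covariance spectra. They assume geometric moment contraction, and their grid has essentially disjoint time windows.
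\item[(d)] \emph{Gaussian approximation for stationary covariance spectra.} Chang et al.\ (2022) treat a continuum of frequencies under exponential mixing, with $B=o(n^{1/9})$. Kreiss et al.\ (2024) treat all Fourier frequencies under polynomial physical dependence, and their bootstrap requires $B^3=o(n)$.
\end{description}

This paper addresses (i) and (ii). Suppose that $\beta(k)=O(k^{-\delta})$. For $\delta>2$, Theorem~\ref{thm1} gives a functional limit theorem for every bandwidth with $B\to\infty$ and $B=o(n)$, with no cumulant or smoothness condition. Its centring depends on the estimated quantiles. Theorem~\ref{thm2} shows, for every $\delta>1$, that the rank-based estimator obeys the limit theorem with deterministic centring exactly when $n^{1/\delta}=o(B)$. Theorem~\ref{thm3} gives bands that are simultaneous in all four arguments, with overlapping windows and no grid. To our knowledge, no such bands were available for copula spectral densities, even in the stationary case.

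The proofs use Berbee's (1979) coupling and blocking as in Yu (1994), the variance decomposition of Rosenblatt (1984), and the Gaussian approximations of Chernozhukov et al.\ (2017, 2022). The step that yields sharp conditions is to couple the data on a time scale dictated by the mixing rate alone, which may be much shorter than $B$. Three shifted couplings then account for every product in the estimator. The use of differences of adjacent blocks to remove an unknown mean in a multiplier bootstrap is borrowed from work on trends, such as Dette and Wu (2021). The counterexamples rely on long holding times, a device that goes back at least to Davydov (1973).

Sections~2 and~3 describe the model and the estimators, and Section~4 contains the results. All proofs are in the Appendix.

\section{Local strict stationarity and local copula spectra}

We observe $X_t=X_{t,T}$, $t=1,\dots,T$, from a triangular array. Let $F_t$ and $F_{s,t}$ be the distribution functions of $X_t$ and $(X_s,X_t)$.

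\begin{defin}[Birr et al., 2017]\label{def}
The array is \emph{locally strictly stationary} if there are a constant $L\ge0$ and strictly stationary processes $\{X^\vartheta_t\}$, $\vartheta\in(0,1)$, such that the distribution function $G^\vartheta_k$ of $(X^\vartheta_0,X^\vartheta_{-k})$ satisfies
\[
\|F_{s,t}-G^\vartheta_{s-t}\|_\infty\le L\big(\max(|s/T-\vartheta|,|t/T-\vartheta|)+1/T\big),\qquad 1\le s,t\le T .
\]
\end{defin}

Stationary processes are included, with $L=0$. With $q^\vartheta$ the quantile function of $X_0^\vartheta$, the \emph{local copula spectral density kernel} is
\[
\f^\vartheta(\omega,\tau_1,\tau_2):=\frac1{2\pi}\sum_{k\in\Z}\gamma^\vartheta_k(\tau_1,\tau_2)e^{-ik\omega},\quad
\gamma^\vartheta_k(\tau_1,\tau_2):=\Cov\big(\I{X^\vartheta_0\le q^\vartheta(\tau_1)},\I{X^\vartheta_{-k}\le q^\vartheta(\tau_2)}\big).
\]

\section{Estimation of local copula spectra}

Let $\N=\N_{t_0}\subset\{1,\dots,T\}$ be the window of $n$ consecutive times centred at $t_0$, with $n$ odd. Throughout, $B$ is an integer and, as $T\to\infty$,
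\[
B\to\infty,\qquad B=o(n),\qquad \eta:=Ln/T\to0 .
\]
Given a lag window $K$ and quantile estimators $\hat q(\tau)=\hat q_{t_0}(\tau)$, put $a_k:=K(k/B)e^{-ik\omega}$ and
\begin{equation}\label{est}
\hat\f_{t_0}(\omega,\tau_1,\tau_2):=\frac1{2\pi n}\sum_{s,t\in\N}a_{s-t}\big(\I{X_s\le\hat q(\tau_1)}-\tau_1\big)\big(\I{X_t\le\hat q(\tau_2)}-\tau_2\big).
\end{equation}
This is the estimator of Birr et al., with the lag oriented as in $\gamma_k^\vartheta$. We call it \emph{rank-based} if $\hat q(\tau)$ is the sample $\tau$-quantile of $(X_t)_{t\in\N}$. Its population counterpart at thresholds $x,y$ is
\[
\bar\f_{t_0}(\omega,x,y):=\frac1{2\pi n}\sum_{s,t\in\N}a_{s-t}\Gamma_{s,t}(x,y),\qquad\Gamma_{s,t}(x,y):=\Cov(\I{X_s\le x},\I{X_t\le y}).
\]
We write $\bar F:=n^{-1}\sum_{t\in\N}F_t$, and $\bar q$ for the quantile function of $\bar F$.

For the bootstrap, choose a block length $b$ and let $I_j:=\{(j-1)b+1,\dots,jb\}$. Draw independent standard normal variables $e_1,e_2,\dots$, independent of the data and common to all windows. If $I_{2i-1}\cup I_{2i}\subset\N_{t_0}$, call both blocks \emph{active}, and put $u_s:=e_i$ on $I_{2i-1}$ and $u_s:=-e_i$ on $I_{2i}$. Put $u_s:=0$ elsewhere. The bootstrap statistic $\hat\f^*_{t_0}$ is \eqref{est} with the extra factor $u_s$ in each summand.

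\section{Theoretical results}

\subsection{Asymptotic theory}

Let $\beta(k)$ be the supremum, over $T$ and $t$, of the coefficient of absolute regularity between $\sigma(X_s,s\le t)$ and $\sigma(X_s,s\ge t+k)$, and put $\beta(0):=1$. The standing assumptions are the following.
\begin{description}
\item[(K)] $K$ is even, Lipschitz and supported on $[-1,1]$, and $K(0)=1$.
\item[(A1)] The array is locally strictly stationary, each $F_t$ is continuous, and $\beta(k)=O(k^{-\delta})$ for some $\delta>1$.
\end{description}
By passage to the limit, $X_0^\vartheta$ has a continuous distribution and $|\gamma_k^\vartheta|\le\beta(|k|)$.

The next condition involves the number $m$ of observations used, which is $n$ for one window and $T$ for all windows. Put $\ell:=m^{1/(1+\delta)}$.
\begin{description}
\item[(A2)] For some $\eps>0$, $\ \ell\min(\ell,B)\le m^{-\eps}\sqrt{nB}$. If $\delta\le2$, then in addition either $B\ge\ell$, or
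$\sum_{k_1,k_2,k_3}\sup|\mathrm{cum}(\I{X_t\le x_0},\I{X_{t+k_1}\le x_1},\I{X_{t+k_2}\le x_2},\I{X_{t+k_3}\le x_3})|<\infty$,
the supremum being over $T$, the thresholds, and the times $t$ that are used.
\end{description}
For $m=n$, \emph{(A2) holds automatically if $\delta>2$}, since $\ell\min(\ell,B)\le\ell^{3/2}B^{1/2}$. For $m=n$ and $\delta\le2$, it holds if $B\ge n^{(3-\delta)/(1+\delta)+\eps}$ for some $\eps>0$.

Finally, let $\mathcal T\subset(0,1)$ be the set of quantile levels of interest.
\begin{description}
\item[(Q)] $\sup_{\tau\in\mathcal T}|\bar F(\hat q(\tau))-\tau|=O_P(h)$ for some $h\to0$. We put $r:=h+\eta$.
\end{description}
Under (A1) and (A2), sample quantiles satisfy (Q) for $\mathcal T=(0,1)$. One can take $h=n^{-1/2}$ if $m=n$. If $m=T$, one can take $h=T^\nu n^{-1/2}$ for any $\nu>0$, uniformly in $t_0$.

\begin{thm}\label{thm1}
Fix $\vartheta\in(0,1)$ and $\omega\in[0,\pi]$, and let $t_0=\lfloor\vartheta T\rfloor$. Assume (K), (A1), (Q), and (A2) with $m=n$. Then
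\begin{equation}\label{exp}
\hat\f_{t_0}(\omega,\tau_1,\tau_2)=\bar\f_{t_0}(\omega,\hat q(\tau_1),\hat q(\tau_2))+\sqrt{B/n}\,H_n(\tau_1,\tau_2)+R_n(\tau_1,\tau_2).
\end{equation}
Here $\sup|R_n|$ is $o_P(r^2)$ if $\omega>0$ and $O_P(Br^2)$ if $\omega=0$. The process $H_n$ converges weakly in $\ell^\infty(\mathcal T^2)$ to a centred complex Gaussian process $H$, with $\overline{H(\tau_1,\tau_2)}=H(\tau_2,\tau_1)$ and
\begin{multline}\label{cov}
\E H(\tau_1,\tau_2)\overline{H(\tau_1',\tau_2')}=\int K^2\cdot\Big[\f^\vartheta(\omega,\tau_1,\tau_1')\f^\vartheta(-\omega,\tau_2,\tau_2')\\
+\I{\omega\in\{0,\pi\}}\f^\vartheta(\omega,\tau_1,\tau_2')\f^\vartheta(\omega,\tau_2,\tau_1')\Big].
\end{multline}
\end{thm}

For the rank-based estimator we can say exactly when the centring may be made deterministic.

\begin{thm}\label{thm2}
Let $\delta>1$, assume (K), and consider the rank-based estimator with $\mathcal T=(0,1)$.
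\begin{enumerate}
\item[(i)] If (A1) holds and $B/n^{1/\delta}\to\infty$, then the conclusion of Theorem~\ref{thm1} holds with centring $\bar\f_{t_0}(\omega,\bar q(\tau_1),\bar q(\tau_2))$ and with $r=\eta$.
\item[(ii)] If $K\ge0$ and $B/n^{1/\delta}$ does not tend to infinity, then there is a strictly stationary process satisfying (A1) for which the conclusion of (i) fails at $\omega=\pi/2$, $\tau_1=\tau_2=1/2$.
\end{enumerate}
\end{thm}

\begin{rem}
The centring is close to the spectrum. Each covariance $\Gamma_{s,s-k}(\hat q(\tau_1),\hat q(\tau_2))$ is within $O_P(r)$ of $\gamma_k^{t_0/T}(\tau_1,\tau_2)$, and both are bounded by $\beta(|k|)$. Hence, uniformly in $\omega,\tau_1,\tau_2$,
\begin{equation}\label{bias}
\bar\f_{t_0}(\omega,\hat q(\tau_1),\hat q(\tau_2))-\f^{t_0/T}(\omega,\tau_1,\tau_2)=O_P\Big(r^{1-1/\delta}+\sum_k|1-K(k/B)|\,\beta(|k|)+\frac Bn\Big).
\end{equation}
The same bound holds for $\bar q$, with $r=\eta$.
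\end{rem}

\begin{rem}
The assumptions of Birr et al.\ give (Q) at their two quantile levels, with $h=T^{-2/5}+\eta$. They give (A2) if $\delta>2$, and (A2) up to the factor $n^{-\eps}$ if $\delta\le2$. Their smoothness conditions are then needed only to expand the centring, which produces their bias terms; the remainder $R_n$ is absorbed in those terms or is negligible. Their Fourier frequencies are covered too, since our proof is unchanged if $\omega$ is replaced by $\omega+o(1/B)$. Formula \eqref{cov} corrects the covariance matrix stated in their arXiv version. That matrix is a multiple of the identity, although the estimator is real when $\tau_1=\tau_2$.
\end{rem}

\subsection{Simultaneous inference}

Let $\mathcal I$ be any set of points $(t_0,\omega,\tau_1,\tau_2)$ with $\omega\in[\omega_0,\pi]$ and $\tau_1,\tau_2\in\mathcal T$, where $\omega_0\ge0$. It may depend on $T$. We require only that it contain $(\lfloor\vartheta T\rfloor,\omega,\tau,\tau)$ for some fixed $\vartheta,\omega,\tau$ with $\f^\vartheta(\omega,\tau,\tau)>0$. The set of \emph{all} points has this property, because $\f^\vartheta(\cdot,\tau,\tau)$ is even and integrates to $\tau(1-\tau)$. With $\|z\|:=\max(|\Re z|,|\Im z|)$, put
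\[
D:=\sqrt{\frac nB}\,\sup_{\mathcal I}\big\|\hat\f_{t_0}(\omega,\tau_1,\tau_2)-\bar\f_{t_0}(\omega,\hat q(\tau_1),\hat q(\tau_2))\big\|,\qquad
D^*:=\sqrt{\frac nB}\,\sup_{\mathcal I}\big\|\hat\f^*_{t_0}(\omega,\tau_1,\tau_2)\big\| .
\]
Let $\p^*$ denote probability given the data, and $c^*_\alpha$ the $(1-\alpha)$-quantile of $D^*$ under $\p^*$.
\begin{description}
\item[(A3)] For some $\eps>0$, with $\ell=T^{1/(1+\delta)}$,
\[
T^\eps(B+\ell)\le b\le T^{-\eps}n,\qquad\sqrt{b/B}\,(Lb/T)^{1-1/\delta}\le T^{-\eps},\qquad\min(B,1/\omega_0)\,r^2\le T^{-\eps}\sqrt{B/n}.
\]
\end{description}

\begin{thm}\label{thm3}
Assume (K), (A1), (A2) with $m=T$, (A3), and (Q) uniformly in $t_0$. Then
\[
\sup_z|\p(D\le z)-\p^*(D^*\le z)|\to0\quad\text{in probability}.
\]
For $\alpha\in(0,1)$, $\p(D\le c^*_\alpha)\to1-\alpha$ and $c_\alpha^*=O_P(\sqrt{\log T})$. If the left-hand side of \eqref{bias} is $O_P(T^{-\eps}\sqrt{B/n})$ uniformly on $\mathcal I$, the same holds when $D$ is centred at $\f^{t_0/T}(\omega,\tau_1,\tau_2)$.
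\end{thm}

\begin{rem}
Under the last condition, the bands of half-width $c_\alpha^*\sqrt{B/n}$ around $\Re\hat\f$ and $\Im\hat\f$ cover the true spectrum on all of $\mathcal I$, with probability tending to $1-\alpha$. For example, take the rank-based estimator with the Parzen window and $n\asymp T^{3/5}$, $B\asymp T^{1/5}$, $b\asymp T^{1/4}$. Then all conditions hold for the set of all points as soon as $\delta>4$. In general, the two conditions on $b$ can be met whenever (A2) holds, $\delta>3/2$ and $B\le T^{-\eps}n$.
\end{rem}

\subsection{Sharpness of the dependence condition}

Condition (A2) is needed even when no quantile has to be estimated.

\begin{prop}\label{prop}
Assume (K) and $K\ge0$. Let $\omega=\pi/2$ and $\tau_1=\tau_2=1/2$, and use the true median in \eqref{est}.
\begin{enumerate}
\item[(i)] Let $1<\delta\le2$ and $B=O(n^{(3-\delta)/(1+\delta)})$. There is a strictly stationary process satisfying (A1) such that, for no constants $z_n$, $\sqrt{n/B}(\hat\f_{t_0}-z_n)$ converges in law to $H(1/2,1/2)$.
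\item[(ii)] Let $\delta>1$ and $\ell=T^{1/(1+\delta)}$. Suppose that $B\le T^{-\eps}n$ and $\ell\min(\ell,B)\ge T^\eps\sqrt{nB}$ for some $\eps>0$. There are a strictly stationary process satisfying (A1) and a constant $c>0$ such that
\[
\liminf\p\Big(\sqrt{n/B}\,\max_{t_0}|\hat\f_{t_0}-\E\hat\f_{t_0}|\ge cT^{\eps/2}\Big)>0 .
\]
\end{enumerate}
\end{prop}

Thus Theorem~\ref{thm1} holds for all bandwidths and all processes satisfying (A1) if and only if $\delta>2$. For $\delta\le2$ and $B\asymp n^a$, it holds for all such processes if and only if $a>(3-\delta)/(1+\delta)$. By (ii), the rate $\sqrt{B\log T/n}$ of Theorem~\ref{thm3} is lost once the inequality in (A2) is reversed by a power of $T$.

\section{Conclusions}

Under polynomial $\beta$-mixing, we have found the exact range of bandwidths for the central limit theorem of the rank-based local lag-window estimator. We have also given confidence bands for its whole collection of heatmaps.

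Some questions remain. Unlike the condition in Theorem~\ref{thm2}, (A2) is shown to be sharp only on the polynomial scale. The bands cover the spectrum itself only when the bias is negligible, and we have not studied the data-driven choice of $n$, $B$ and $b$ or finite-sample coverage. Our coupling needs absolute regularity, so the results do not include those under strong mixing or physical dependence cited in Section~1.

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Barrera, D. and Gobet, E. (2021). Generalization bounds for nonparametric regression with $\beta$-mixing samples. arXiv:2108.00997.
\item Berbee, H. (1979). \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematisch Centrum, Amsterdam.
\item Birr, S., Volgushev, S., Kley, T., Dette, H. and Hallin, M. (2017). Quantile spectral analysis for locally stationary time series. \emph{J. R. Stat. Soc. B} 79, 1619--1643.
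\item Chang, J., Jiang, Q., McElroy, T. and Shao, X. (2022). Statistical inference for high-dimensional spectral density matrix. arXiv:2212.13686.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.
\item Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} 50, 2562--2586.
\item Davydov, Yu.\ A. (1973). Mixing conditions for Markov chains. \emph{Theory Probab. Appl.} 18, 312--328.
\item Dette, H., Hallin, M., Kley, T. and Volgushev, S. (2015). Of copulas, quantiles, ranks and spectra: an $L_1$-approach to spectral analysis. \emph{Bernoulli} 21, 781--831.
\item Dette, H. and Wu, W. (2021). Confidence surfaces for the mean of locally stationary functional time series. arXiv:2109.03641.
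\item Goto, Y., Kley, T., Van Hecke, R., Volgushev, S., Dette, H. and Hallin, M. (2022). The integrated copula spectrum. \emph{Ann. Statist.} 50; arXiv:2112.07077.
\item Hagemann, A. (2011). Robust spectral analysis. arXiv:1111.1965.
\item Hong, Y. (2000). Generalized spectral tests for serial dependence. \emph{J. R. Stat. Soc. B} 62, 557--574.
\item Ibragimov, I. A. (1962). Some limit theorems for stationary processes. \emph{Theory Probab. Appl.} 7, 349--382.
\item Kley, T., Volgushev, S., Dette, H. and Hallin, M. (2016). Quantile spectral processes: asymptotic analysis and inference. \emph{Bernoulli} 22, 1770--1807.
\item Kreiss, J.-P., Leucht, A. and Paparoditis, E. (2024). Gaussian approximation for lag-window estimators and the construction of confidence bands for the spectral density. arXiv:2407.12316.
\item Li, T.-H. (2008). Laplace periodogram for time series analysis. \emph{J. Amer. Statist. Assoc.} 103, 757--768.
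\item Liu, W. and Wu, W. B. (2010). Asymptotics of spectral density estimates. \emph{Econometric Theory} 26, 1218--1245.
\item Rogozin, B. A. (1961). An estimate for concentration functions. \emph{Theory Probab. Appl.} 6, 94--97.
\item Rosenblatt, M. (1984). Asymptotic normality, strong mixing and spectral density estimates. \emph{Ann. Probab.} 12, 1167--1180.
\item Yang, J. and Zhou, Z. (2022). Spectral inference under complex temporal dynamics. \emph{J. Amer. Statist. Assoc.} 117; arXiv:1812.07706.
\item Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22, 94--116.
\end{list}
\end{small}

\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}

Section~\ref{sA1} derives the positive results from three lemmas. Section~\ref{sA2} contains the probabilistic tools, Section~\ref{sA3} the proofs of the three lemmas, and Section~\ref{sA4} the counterexamples.

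\section{Proofs for the main results}\label{sA1}

In Sections~\ref{sA1}--\ref{sA3} we assume (K), (A1) and (A2). The symbol $\lesssim$ hides constants that may depend on the order $p$ of a moment, but not on $T$, $t_0$, $\omega$, thresholds or weights. The letter $c$ denotes a small positive constant, which may change from line to line and \emph{never depends on $p$}. Bounds in $L^p$ need only be proved for large $p$. We put $\theta:=1-1/\delta$ and use
\begin{equation}\label{sum}
\sum_{k\ge0}\min(\mu,\beta(k))\lesssim\mu^\theta,\qquad0\le\mu\le1 .
\end{equation}
Let $g:=\lceil\ell m^{\eps/8}\rceil$ and $M:=g\lceil m^{\eps/8}\rceil$, with $\eps$ small enough for (A2) and, where it is assumed, (A3). By (A2), $M\min(M,B)\lesssim m^{-\eps/2}\sqrt{nB}$. Considering $M\ge B$ and $M<B$ separately, we obtain
\begin{equation}\label{M}
M\lesssim m^{-c}\sqrt n,\qquad M\big(\sqrt B+\min(M,B)\big)\lesssim m^{-c}\sqrt{nB}.
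\end{equation}

A \emph{weight} is a deterministic complex sequence $u$ with $|u_t|\le1$ that vanishes outside $\N$. The size of its support is $\#u$, and $\one$ is the indicator of $\N$. For an interval $J$, put $Y_t(J):=\I{X_t\in J}-\p(X_t\in J)$, and write $x$ for $J=(-\infty,x]$. Define
\[
Q(u,v;J,J'):=\sum_{s,t}a_{s-t}u_sv_tY_s(J)Y_t(J'),\qquad\bar Q:=\E Q,\qquad Z:=(Q-\bar Q)/\sqrt{nB}.
\]
Thus $\bar\f_{t_0}(\omega,x,y)=\bar Q(\one,\one;x,y)/(2\pi n)$. Section~\ref{sA2} constructs an event $\Omega$ with $\p(\Omega)\to1$, common to all weights, frequencies and windows under consideration. We write $\|W\|_{p,\Omega}$ for the $L^p$ norm of $W\mathbb I_\Omega$.

\begin{lemma}\label{L1}
For all weights $u,v$, all $p$, and all $h\in[0,1]$,
\begin{enumerate}
\item[(i)] $\big\|\sup_x|\sum_su_sY_s(x)|\big\|_{p,\Omega}\lesssim\sqrt n$;
\item[(ii)] $\big\|\sup_{x,y}|Z(u,v;x,y)|\big\|_{p,\Omega}\lesssim(\min(\#u,\#v)/n)^c+m^{-c}$;
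\item[(iii)] $\big\|\sup|Z(u,v;x,y)-Z(u,v;x',y')|\big\|_{p,\Omega}\lesssim h^c+m^{-c}$, where the supremum is over $|\bar F(x)-\bar F(x')|\le h$ and $|\bar F(y)-\bar F(y')|\le h$.
\end{enumerate}
\end{lemma}

Let $\hat F$ be the empirical distribution function of the window. Since $\bar F$ is continuous, sample quantiles satisfy $|\bar F(\hat q(\tau))-\tau|\le\|\hat F-\bar F\|_\infty$. Part (i), with a union bound over $t_0$ if $m=T$, therefore proves the claim made after (Q).

\begin{lemma}\label{L2}
Let $u$ be a weight with at most three jumps in any $2B+1$ consecutive times. Put $\Lambda:=\min(B,1/\omega)$ and $r:=h+\eta$. Whenever $|\bar F(x)-\tau_1|\le h$ and $|\bar F(y)-\tau_2|\le h$,
\[
\sum_{s,t\in\N}a_{s-t}u_s(\I{X_s\le x}-\tau_1)(\I{X_t\le y}-\tau_2)=Q(u,\one;x,y)+R'+R'',
\]
where $\|\sup|R'|\|_{p,\Omega}\lesssim\Lambda r\sqrt n$ and $\sup|R''|\lesssim n\Lambda r^2$. If $u=\one$ and $\omega>0$ is fixed, then $\sup|R''|=o(nr^2)$.
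\end{lemma}

\begin{lemma}\label{L3}
Suppose that $\sigma:=(B+M)/b+g/M+b/n\to0$. There are centred random fields $\xi_j$, indexed by $(\omega,x,y)$, independent across $j$ and the same for all windows, with the following properties. Sums run over the active blocks.
\begin{enumerate}
\item[(i)] If the weight $u$ equals a constant $u(j)$ on each active block $I_j$, then
\[
\Big\|\sup_{x,y}\Big|Z(u,\one;x,y)-\sum_ju(j)\xi_j(x,y)\Big|\Big\|_{p,\Omega}\lesssim\sigma^c+m^{-c}.
\]
\item[(ii)] $\|\xi_j(x,y)\|_p\lesssim(b/n)^c+m^{-c}$, $\ \sum_j\E|\xi_j(x,y)|^2\lesssim1$, and $\overline{\xi_j(x,y)}=\xi_j(y,x)$.
\item[(iii)] For $t_0=\lfloor\vartheta T\rfloor$ and fixed $\omega$, the covariances of $(2\pi)^{-1}\sum_j\xi_j(\bar q(\tau_1),\bar q(\tau_2))$ converge to \eqref{cov}.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm1}}

With probability arbitrarily close to one, the supremum in (Q) is at most a constant times $h$. Lemmas~\ref{L2} and~\ref{L1}(iii) then give, uniformly on $\mathcal T^2$,
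\[
\hat\f_{t_0}-\bar\f_{t_0}(\omega,\hat q(\tau_1),\hat q(\tau_2))=\frac{\sqrt{B/n}}{2\pi}\Big[Z(\one,\one;\bar q(\tau_1),\bar q(\tau_2))+o_P(1)\Big]+\frac{R'+R''}{2\pi n}.
\]
If $\omega>0$, then $R'/n=O_P(r/\sqrt n)=o_P(\sqrt{B/n})$. If $\omega=0$, then $R'/n=O_P(Br/\sqrt n)$, and $Br/\sqrt n\le\max(Br^2,B/n)$. In each case $R'/n$ can be absorbed in $H_n$ or in $R_n$, and $R''/n$ has the order claimed for $R_n$.

The process $Z(\one,\one;\bar q(\cdot),\bar q(\cdot))$ is asymptotically uniformly equicontinuous by Lemma~\ref{L1}(iii). For its finite-dimensional distributions, choose $b$ with $B+M=o(b)$ and $b=o(n)$, which \eqref{M} allows. By Lemma~\ref{L3}(i), we may replace $Z$ by $\sum_j\xi_j$. By part (ii),
\[
\sum_j\E|\xi_j|^p\lesssim\frac nb\big[(b/n)^{cp}+n^{-cp}\big]\to0
\]
for large $p$. Lyapunov's theorem, the Cram\'er--Wold device and part (iii) complete the proof.\qed

\subsection{Proof of Theorem \ref{thm2}(i)}

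We have
\begin{equation}\label{cmp}
\frac1\delta-\frac{3-\delta}{1+\delta}=\frac{(\delta-1)^2}{\delta(1+\delta)}>0,
\end{equation}
so (A2) holds with $m=n$. Theorem~\ref{thm1} applies with $h=n^{-1/2}$. By \eqref{sum} and Jensen's inequality,
\[
|\bar\f_{t_0}(\omega,x,y)-\bar\f_{t_0}(\omega,x',y)|\lesssim\frac1n\sum_{s\in\N}|F_s(x)-F_s(x')|^\theta\le|\bar F(x)-\bar F(x')|^\theta,
\]
and likewise in $y$. Replacing $\hat q$ by $\bar q$ in the centring therefore costs $O_P(n^{-\theta/2})=o_P(\sqrt{B/n})$. Finally, $Bh^2=B/n=o(\sqrt{B/n})$, so $r$ may be replaced by $\eta$.\qed

\subsection{Proof of Theorem \ref{thm3}}

\noindent\emph{Step 1: reduction to independent vectors.} For each $t_0$, cut the range of $(\omega,\tau_1,\tau_2)$ into boxes with sides $T^{-4},T^{-1},T^{-1}$. Choose one point of $\mathcal I$ in each box that meets $\mathcal I$, including the distinguished point $(\lfloor\vartheta T\rfloor,\omega,\tau,\tau)$. This gives a set $\mathcal I'$ of $O(T^7)$ points.

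We may assume that $\max_{i\le T}|e_i|\le\log T$. The $\omega$-derivatives of the normalised statistics are then $O(T^2\log T)$, so each frequency can be replaced by that of its representative. Conditionally on the multipliers, $u/\log T$ is a weight to which Lemmas~\ref{L1}--\ref{L3} apply. A union bound over the pairs $(t_0,\omega)$ costs only a factor $T^{7/p}$. By (A3), $h$ and $\sigma$ are $O(T^{-c})$. So are the two normalised errors of Lemma~\ref{L2}, namely $\Lambda r^2\sqrt{n/B}$ and $\Lambda r/\sqrt B\le(\Lambda r^2)^{1/2}$.

Let $\xi_j\in\R^d$, $d=O(T^7)$, collect the real and imaginary parts of $\xi_j(\omega,\bar q(\tau_1),\bar q(\tau_2))$ over $\mathcal I'$. A coordinate is set to zero if $I_j$ is not active for its window. The three lemmas give
\begin{equation}\label{red}
2\pi D=\Big|\sum_j\xi_j\Big|_\infty+O_P(T^{-c}),\qquad
2\pi D^*=\Big|\sum_ie_i(\xi_{2i-1}-\xi_{2i})\Big|_\infty+O_P(T^{-c})+O(W),
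\end{equation}
where $W$ is the supremum of $|\bar Q(u,\one;x,y)|/\sqrt{nB}$ over $x,y\in\R$ and the pairs $(t_0,\omega)$ occurring in $\mathcal I'$.

\medskip\noindent\emph{Step 2: the mean of the bootstrap statistic.} Write $\bar Q(u,\one;x,y)/\sqrt{nB}=\sum_ie_iw_i$, with deterministic $w_i$. For $|k|\le B$, Definition~\ref{def} gives
\[
|\Gamma_{s,s-k}-\Gamma_{s+b,s+b-k}|\lesssim\min(Lb/T,\beta(|k|)).
\]
The terms lost at the two ends of the window add up to $O(\sum_{k\le B}k\beta(k))=O(B)$. Hence, by \eqref{sum} and (A3),
\[
\Big(\sum_i|w_i|^2\Big)^{1/2}\lesssim\sqrt{b/B}\,(Lb/T)^\theta+\sqrt{B/n}\lesssim T^{-c}.
\]
Rounding $x$ and $y$ to the points $\bar q(iT^{-4})$ changes $W$ by $O(T^{-c})$. What is left is a maximum of polynomially many Gaussian variables, so $W=O_P(T^{-c})$.

\medskip\noindent\emph{Step 3: Gaussian approximation.} By Lemma~\ref{L3}(ii), each coordinate of $\xi_j$ has $L^p$ norm $O(T^{-c})$ for every $p$. Truncate these coordinates at $T^{-c/2}$ and recentre them. With probability tending to one no truncation occurs, and means and covariances change by less than any power of $T$. We may thus assume that $|\xi_j|_\infty\le\rho:=2T^{-c/2}$.

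Let $\Sigma$ be the covariance matrix of $\sum_j\xi_j$. Its diagonal is bounded. Given the data and the couplings, the second sum in \eqref{red} is Gaussian with covariance matrix
\[
\hat\Sigma=\sum_i(\xi_{2i-1}-\xi_{2i})(\xi_{2i-1}-\xi_{2i})^\top .
\]
We have $\E\hat\Sigma=\Sigma$, and Bernstein's inequality gives $\max_{k,l}|\hat\Sigma_{kl}-\Sigma_{kl}|=O_P(\rho\sqrt{\log T})$.

Call a coordinate \emph{small} if $\Sigma_{kk}<(\log T)^{-4}$. By Bernstein's inequality and the Gaussian maximal inequality, both sums in \eqref{red} are $O_P((\log T)^{-3/2})$ uniformly over the small coordinates. Let $G$ be centred Gaussian with the covariances $\Sigma_{kl}$ of the other coordinates, and let $\Psi_T$ be the distribution function of $|G|_\infty$. After standardising these coordinates, Lemma~\ref{CCK}(a) and (b) show that the distribution function of the first maximum over them, and the conditional distribution function of the second, are uniformly within $o_P(1)$ of $\Psi_T$.

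By Lemma~\ref{L3}(iii), the variance at the distinguished point has a positive limit. Hence $\Psi_T(1/\log T)\to0$, and the small coordinates do not matter. By Lemma~\ref{CCK}(c),
\[
\sup_z\big[\Psi_T(z+T^{-c})-\Psi_T(z)\big]\lesssim T^{-c}(\log T)^{5/2}.
\]
So the errors in \eqref{red} do not matter either, nor does a further error $O_P(T^{-\eps})$ from changing the centring. The distribution functions of $2\pi D$ and, under $\p^*$, of $2\pi D^*$ are therefore uniformly close to $\Psi_T$. This function is continuous and its quantiles are $O(\sqrt{\log T})$, which gives all the assertions.\qed

\section{Some probabilistic details}\label{sA2}

\subsection{Three couplings}

For $i=0,1,2$, let $\mathcal G_i$ be the set of times whose residue modulo $M$ lies in $[ig,(i+1)g)$. These three sets of \emph{gaps} are disjoint. Among the $m$ times in use, the complement of $\mathcal G_i$ consists of at most $m/M+2$ intervals, which we call \emph{clusters}. They have fewer than $M$ points and lie more than $g$ apart.

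We use Berbee's lemma in its sequential form (see Barrera and Gobet, 2021, Lemma~2.10). For random vectors $V_1,V_2,\dots,V_k$, there are, on an enlarged probability space, independent $V_j^\circ$ with the same laws as the $V_j$ such that $\p(V_j^\circ\ne V_j)\le\beta(\sigma(V_1,\dots,V_{j-1}),\sigma(V_j))$.

Applied to the clusters, this gives for each $i$ a \emph{decoupled copy} of the array off $\mathcal G_i$. Let $\Omega$ be the event that all three copies agree with the data. Then
\[
\p(\Omega^c)\lesssim(m/M)g^{-\delta}\le mg^{-1-\delta}\to0 .
\]
The copies are taken independent of the multipliers. Quantities computed from a decoupled copy are marked with $\circ$, and their weights are assumed to vanish on its gaps.

For such weights $Q=Q^\circ$ on $\Omega$. The two means differ only through pairs in different clusters, for which $|s-t|>g$. They therefore agree if $B\le g$, and otherwise differ by $O(ng^{1-\delta})=O(g^2)$. By \eqref{M},
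\begin{equation}\label{tr}
\sup_{x,y}|Z(u,v;x,y)-Z^\circ(u,v;x,y)|\lesssim m^{-c}\quad\text{on }\Omega .
\end{equation}

\subsection{Moment inequalities for a decoupled copy}

Fix intervals $J,J'$ and put $\mu_s:=\p(X_s\in J)$. Consider a joint cumulant of order two or four of indicators, one of which is $\I{X_s\in J}$. Let $d$ be the largest spacing between consecutive times involved. Then
\begin{equation}\label{cum}
|\mathrm{cum}|\lesssim\min(\mu_s,\beta(d)).
\end{equation}
Indeed, the cumulant is a polynomial in probabilities of intersections, and each monomial has a factor at most $\mu_s$. Replacing the variables after the largest spacing by an independent copy makes the cumulant zero and changes each probability by at most $\beta(d)$; this is the argument of the cumulant lemma of Birr et al. For a decoupled copy, the cumulant is unchanged if all times lie in one cluster, and is zero otherwise.

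Rosenthal's inequality states that, for independent centred variables $\zeta_i$ and $p\ge2$,
\[
\Big\|\sum\zeta_i\Big\|_p\lesssim\Big\|\sum\zeta_i\Big\|_2+\Big(\sum\|\zeta_i\|_p^p\Big)^{1/p}.
\]
Applied to the cluster sums, with \eqref{cum} and \eqref{sum}, it gives
\begin{equation}\label{lin}
\Big\|\sum_su_sY_s^\circ(J)\Big\|_p\lesssim\Big(\sum_{u_s\ne0}\mu_s^\theta\Big)^{1/2}+Mn^{1/p}.
\end{equation}

\begin{lemma}\label{quad}
With $\mu:=n^{-1}\sum_{u_s\neq0}\mu_s$, we have $\|Z^\circ(u,v;J,J')\|_p\lesssim\mu^c+m^{-c}$. The same holds with the roles of $(u,J)$ and $(v,J')$ exchanged.
\end{lemma}

\begin{proof}
\emph{Second moment.} Suppressing the intervals, write
\begin{equation}\label{pair}
\Cov(Y^\circ_sY^\circ_t,Y^\circ_{s'}Y^\circ_{t'})=\Gamma^\circ_{s,s'}\Gamma^\circ_{t,t'}+\Gamma^\circ_{s,t'}\Gamma^\circ_{t,s'}+\mathrm{cum}(Y^\circ_s,Y^\circ_t,Y^\circ_{s'},Y^\circ_{t'}).
\end{equation}
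Fix $s$, and sum absolute values over $t,s',t'$ with $|s-t|\le B$ and $|s'-t'|\le B$. Each of the two products contributes $O(B\mu_s^\theta)$. Let $\kappa_s$ be the contribution of the cumulant.

The number of triples with largest spacing $d$ is $O(\min(d+1,B)^2)$, because a spacing larger than $B$ must separate $\{s,t\}$ from $\{s',t'\}$. Hence
\[
\kappa_s\lesssim\sum_{d=0}^M\min(d+1,B)^2\min(\mu_s,\beta(d)).
\]
We claim that, uniformly in $s$,
\begin{equation}\label{kap}
\kappa_s\lesssim B(\mu_s^c+m^{-c})\qquad\text{and}\qquad\kappa_s=o(B).
\end{equation}
There are three cases in (A2).
\begin{itemize}
\item If $\delta>2$, the first bound follows from $\min(\mu_s,\beta(d))\lesssim\mu_s^{1-2/\delta}(d+1)^{-2}$, and the second from $\beta(d)=o(d^{-2})$.
\item If $\delta\le2$ and $B\ge\ell$, then $\ell^4\le m^{-2\eps}nB$. So $\kappa_s\lesssim M^{3-\delta}\lesssim m^{\eps/2}\ell^4/m\le m^{-\eps}B$.
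\item If the cumulants are summable, then $\kappa_s\lesssim1$. Also $\kappa_s\lesssim B^2\mu_s^\theta$, and the geometric mean of the two bounds is $B\mu_s^{\theta/2}$.
\end{itemize}
Summing over $s$ and using Jensen's inequality proves the lemma for $p=2$.

\emph{Higher moments.} Cut $\N$ into intervals $\mathcal J_i$ of length $\max(M,B)$, and let $\zeta_i$ be the part of $Q^\circ$ with $s\in\mathcal J_i$. It involves only times in $\mathcal J_{i-1}\cup\mathcal J_i\cup\mathcal J_{i+1}$. Within each residue class of $i$ modulo 4, the $\zeta_i$ are therefore independent. The sum over a class is a form of the same type, so its variance has just been bounded. By Rosenthal's inequality, it remains to bound $(\sum_i\|\zeta_i\|_p^p)^{1/p}$.

If $M\ge B$, then $|\zeta_i|\lesssim MB$, which gives the bound $n^{1/p}MB$.

Suppose that $M<B$. Since $K$ and $K'$ are square integrable, $K(z)=\int\hat K(\lambda)e^{i\lambda z}d\lambda$ with $\hat K$ integrable. Thus $\zeta_i$ is the integral, against $\hat K$, of a product of two linear forms as in \eqref{lin}, each with at most $3B$ terms. Put $\upsilon_i:=\sum_{s\in\mathcal J_i,\,u_s\ne0}\mu_s^\theta\le B$. The Minkowski and Cauchy--Schwarz inequalities give
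\[
\|\zeta_i\|_p\lesssim(\upsilon_i^{1/2}+Mn^{1/p})(B^{1/2}+Mn^{1/p})\lesssim(B\upsilon_i)^{1/2}+n^{2/p}M(\sqrt B+M).
\]
Since $\sum_i\upsilon_i\le n\mu^\theta$, we obtain the bound $\sqrt{nB}\,\mu^{\theta/2}+n^{3/p}M(\sqrt B+M)$. In both cases \eqref{M} completes the proof, for large $p$.
\end{proof}

\subsection{Gaussian approximation in high dimension}

The following are Proposition~2.1 of Chernozhukov et al.\ (2017) for bounded summands, Proposition~2.1 of Chernozhukov et al.\ (2022), and Nazarov's inequality (Lemma~A.1 of Chernozhukov et al., 2017).

\begin{lemma}\label{CCK}
Let $G$ be a centred Gaussian vector in $\R^d$, $d\ge3$, with unit variances. There is a universal constant $C$ such that the following hold for every rectangle $A$ with sides parallel to the axes.
\begin{enumerate}
\item[(a)] Let $\zeta_1,\dots,\zeta_N$ be independent and centred, with $|\zeta_j|_\infty\le\rho$, and let $\sum\zeta_j$ have the covariance matrix of $G$. Then $|\p(\sum\zeta_j\in A)-\p(G\in A)|\le C(\rho^2\log^7(dN))^{1/6}$.
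\item[(b)] If $G'$ is centred Gaussian and its covariances differ from those of $G$ by at most $\Delta$, then $|\p(G'\in A)-\p(G\in A)|\le C\Delta^{1/2}\log d$.
\item[(c)] Moving each face of $A$ outwards by at most $a$ increases $\p(G\in A)$ by at most $Ca\sqrt{\log d}$.
\end{enumerate}
\end{lemma}

\section{Details for the proofs of the main results}\label{sA3}

\subsection{Proof of Lemma \ref{L1}}

Split each weight according to the partition of time into $\mathcal G_0,\mathcal G_1,\mathcal G_2$ and the rest. Any two of these four sets together avoid some $\mathcal G_i$. By \eqref{tr}, it thus suffices to prove the bounds for a decoupled copy.

The points $\bar q(i2^{-j})$, $0<i<2^j$, cut $\R$ into $2^j$ cells of $\bar F$-mass $2^{-j}$. Let $\pi_jx$ be the largest of these points not exceeding $x$, or $-\infty$ if there is none. Then $(\pi_{j-1}x,\pi_jx]$ is empty or a cell of level $j$. We stop at the level $j_n$ with $n^2\le2^{j_n}<2n^2$.

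Let $N^*$ be the largest number of observations of the window in a cell of level $j_n$. The number of clusters that put such an observation in a given cell is a sum of independent Bernoulli variables whose means add up to at most one. All its moments are therefore bounded, and $\|N^*\|_p\lesssim Mn^{2/p}$. Moreover, for every $x$,
\begin{equation}\label{last}
\sum_{s\in\N}|Y_s^\circ((\pi_{j_n}x,x])|\le N^*+1,
\end{equation}
where times in the gaps are omitted.

\emph{Linear forms.} Chaining over the levels, with \eqref{lin} and \eqref{last}, gives
\[
\Big\|\sup_x\Big|\sum_su_sY_s^\circ(x)\Big|\Big\|_p\lesssim\sum_{j\le j_n}2^{j/p}\Big[\min(\#u,n2^{-j\theta})^{1/2}+Mn^{1/p}\Big]+Mn^{2/p}.
\]
For large $p$ this is $O(\sqrt n)$ by \eqref{M}, which proves (i). It is also $O(m^\nu(\sqrt{\#u}+M))$ for any fixed $\nu>0$, once $p$ is large.

\emph{The last level for quadratic forms.} Let $V^*$ be the largest of the quantities $\sup_y|\sum_ta_{s-t}v_tY^\circ_t(y)|$, $s\in\N$, and $\sup_x|\sum_sa_{s-t}u_sY_s^\circ(x)|$, $t\in\N$. These sums have at most $2B+1$ terms. The bound just proved and the trivial bound $V^*\lesssim B$ give $\|V^*\|_p\lesssim m^\nu(\sqrt B+\min(M,B))$ for any $\nu>0$. By \eqref{last},
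\[
|Q^\circ(u,v;x,y)-Q^\circ(u,v;\pi_{j_n}x,\pi_{j_n}y)|\le2(N^*+1)V^*.
\]
By \eqref{M}, the right-hand side has $L^p$ norm $O(m^{-c}\sqrt{nB})$. The same bound follows for the difference of the means.

\emph{The other levels.} Put $\sigma_0:=\min(\#u,\#v)/n$. The difference between the values of $Z^\circ$ at $(\pi_jx,\pi_jy)$ and at $(\pi_{j-1}x,\pi_{j-1}y)$ is a sum of two forms, each with one argument that is empty or a cell of level $j$. There are at most $4^j$ such differences. By Lemma~\ref{quad}, their maximum has $L^p$ norm at most a constant times
\[
4^{j/p}\big[\min(\sigma_0,2^{-j})^c+m^{-c}\big]\le4^{j/p}\big[\sigma_0^{c/2}2^{-jc/2}+m^{-c}\big].
\]
Summing over $j\le j_n$, with $p$ large, proves (ii).

For (iii), let $j_0$ be the largest $j\le j_n$ with $h\le2^{-j}$. Then $\pi_{j_0}x$ and $\pi_{j_0}x'$ are equal or adjacent, and likewise for $y$ and $y'$. The difference at level $j_0$ is again a sum of two forms of the above kind. Summing the bounds over $j_0\le j\le j_n$ gives (iii).\qed

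\subsection{Proof of Lemma \ref{L2}}

Write $\I{X_s\le x}-\tau_1=Y_s(x)+\Delta_s$ and $\I{X_t\le y}-\tau_2=Y_t(y)+\Delta'_t$. By Definition~\ref{def}, $|\Delta_s|\lesssim r$ and $|\Delta_{s+1}-\Delta_s|\lesssim r/n$, and the same holds for $\Delta'$. Summation by parts gives, for any numbers $z_t$,
\begin{equation}\label{abel}
\Big|\sum_{t\in\N}\Delta_tz_t\Big|\lesssim r\Big(\Big|\sum_{t\in\N}z_t\Big|+\frac1n\sum_{k\in\N}\Big|\sum_{t\in\N,\,t\le k}z_t\Big|\Big).
\end{equation}
Since $K$ has bounded variation, the sum of the $a_k$ over any interval is $O(\Lambda)$. By the assumption on $u$, so is the sum of $u_sa_{s-t}$ over any interval of values of $s$.

Let $R'$ consist of the two terms that are linear in $Y$. After applying \eqref{abel} to either, each partial sum is a linear form in $Y(x)$ or $Y(y)$ with deterministic coefficients of size $O(\Lambda)$. Lemma~\ref{L1}(i) gives the bound on $R'$.

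The remaining term is $R''=\sum_su_s\Delta_s\sum_ta_{s-t}\Delta'_t$. The inner sum is $O(\Lambda r)$ by \eqref{abel}, which gives the bound on $R''$.

Now fix $\omega>0$. Then $\sum_ka_k\to0$. Indeed, for a smooth $K$ this follows by summing by parts twice. In general $K$ can be approximated in total variation by smooth functions with compact support, and summing by parts once bounds the error. For $s$ at distance more than $B$ from the ends of $\N$, the inner sum equals
\[
\Delta'_s\sum_ka_k+\sum_ka_k(\Delta'_{s-k}-\Delta'_s)=o(r)+O(rB/n).
\]
There are only $O(B)=o(n)$ other values of $s$, so $R''=o(nr^2)$.\qed

\subsection{Proof of Lemma \ref{L3}}

Obtain $I_j'$ from $I_j$ by deleting its first $B+M$ points and the points of $\mathcal G_0$. Let $\xi_j$ be $Z^\circ$, computed from the copy with $i=0$ and with both weights equal to the indicator of $I_j'$. Different sets $I_j'$ are more than $B+M$ apart. They share no cluster, so the $\xi_j$ are independent, and $a_{s-t}=0$ when $s$ and $t$ lie in different ones.

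Let $S$ be the union of the $I_j'$ over the active blocks. Then $|\N\setminus S|\lesssim\sigma n$. Writing $\one_S$ for the indicator of $S$,
\[
Z(u,\one)=Z(u\one_S,\one_S)+Z(u\one_S,\one_{\N\setminus S})+Z(u\one_{\N\setminus S},\one).
\]
The last two terms are bounded by Lemma~\ref{L1}(ii). By \eqref{tr}, the first is $\sum_ju(j)\xi_j+O(m^{-c})$ on $\Omega$. This proves (i). Part (ii) follows from Lemma~\ref{quad} and $\overline{a_k}=a_{-k}$.

For (iii), expand the covariance of $\sum_j\xi_j=Z^\circ(\one_S,\one_S)$ by \eqref{pair}. The cumulant contributes $o(1)$ by \eqref{kap}. With $s'=s-k$ and $t'=t-k'$, the first product contributes
\[
\sum_{k,k'}e^{-ik\omega}e^{ik'\omega}\,\frac1{nB}\sum_{s,t}K\Big(\frac{s-t}B\Big)K\Big(\frac{s-t-k+k'}B\Big)\Gamma^\circ_{s,s-k}\Gamma^\circ_{t,t-k'},
\]
where all four times lie in $S$. The term with index $(k,k')$ is $O(\beta(|k|)\beta(|k'|))$.

Fix $k$ and $k'$. For all but $o(n)$ points $s\in\N$, both $s$ and $s-k$ lie in $S$, and they then lie in one cluster because $g\to\infty$. For such $s$, Definition~\ref{def} shows that $\Gamma^\circ_{s,s-k}\to\gamma^\vartheta_k(\tau_1,\tau_1')$ uniformly. The same argument applies to $t$. By dominated convergence, the limit is
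\[
(2\pi)^2\int K^2\cdot\f^\vartheta(\omega,\tau_1,\tau_1')\f^\vartheta(-\omega,\tau_2,\tau_2').
\]

The second product is treated in the same way, with $t'=s-k$ and $s'=t-k'$. The phase now contains the factor $e^{-2i\omega(s-t)}$. The average $B^{-1}\sum_jK(j/B)K((j-k+k')/B)e^{-2i\omega j}$ tends to $\int K^2$ if $\omega\in\{0,\pi\}$, and to zero otherwise. This gives the second term of \eqref{cov}.\qed

\section{The counterexamples}\label{sA4}

\subsection{A process with long bursts}

Fix $\delta>1$ and a large constant $A$. In this section, the constants $c$ and $C$ do not depend on $A$. Let $R$ be a positive integer random variable with $\p(R>j)=A\max(j,k_0)^{-1-\delta}$ for $j\ge1$. Here $k_0$ is so large that
\[
\sum_{j\ge1}j\,\p(R>j)\le1/100 .
\]
Take four independent i.i.d.\ sequences indexed by $\Z$: lengths $R_s$ distributed as $R$, uniform signs $\sigma_s$, fair coins $\iota_s\in\{0,1\}$, and variables $V_s$ uniform on $(0,1)$.

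The \emph{burst} launched at $s$ covers the times in $[s,s+R_s)$. Let $s(t)$ be the launch time of the oldest burst that covers $t$. Let $\varphi_0\equiv1$, and let $\varphi_1$ be the sequence $1,1,-1,-1,\dots$ of period four. Define
\[
\epsilon_t:=\sigma_{s(t)}\,\varphi_{\iota_{s(t)}}(t-s(t)),\qquad X_t:=\frac{\epsilon_t}{R_{s(t)}+V_t}.
\]
This process is strictly stationary. Its distribution function $F$ is continuous, with unique median $0$, and $\I{X_t\le0}-1/2=-\epsilon_t/2$.

Unless a burst launched at or before time $0$ covers $k$, the variables $X_t$, $t\ge k$, agree with those built from later launches only. Hence $\beta(k)\le2\sum_{j\ge k}\p(R>j)=O(k^{-\delta})$, and (A1) holds.

Put $E_k:=\{s(0)=s(k)\}$. Then $|\E\epsilon_0\epsilon_k|\le\p(E_k)\le\sum_{j\ge|k|}\p(R>j)$, so that
\begin{equation}\label{fb}
1/5\le2\pi\f(\omega,1/2,1/2)\le1/3\qquad\text{for all $\omega$ and $A$}.
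\end{equation}
In particular, the variance of $H(1/2,1/2)$ is bounded independently of $A$.

Call the burst launched at $s$ \emph{free} if no older burst covers $s$. This event has probability at least $0.99$ and is independent of $(R_s,\sigma_s,\iota_s)$. A free burst determines $\epsilon_t$ at every time it covers.

\subsection{Proof of Theorem \ref{thm2}(ii)}

Pass to a subsequence along which $B=O(n^{1/\delta})$ and $\log B/\log n\to a\le1/\delta$. We may assume that (A2) holds with $m=n$. If $a=1/\delta$, this follows from \eqref{cmp}. If $0<a<1/\delta$, replace $\delta$ by a larger exponent just below $1/a$ and use \eqref{cmp} again. If $a=0$, replace $\delta$ by $\max(\delta,3)$. In each case $B=O(n^{1/\delta})$ remains true, and a process with the new exponent satisfies (A1) with the original one. Theorem~\ref{thm1} thus applies to the burst process.

For small $x>0$, put
\[
\chi_t:=\I{|X_t|\le x},\qquad\lambda=\lambda(x):=\E\chi_0=2F(x)-1,\qquad\psi(j):=\p(j+V_0\ge1/x),
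\]
and let $\psi_t:=\psi(R_{s(t)})$. Counting first all bursts and then the free bursts that cover $0$ gives
\[
0.99\,\E R\psi(R)\le\lambda\le\E R\psi(R).
\]
Hence $cAx^\delta\le\lambda\le CAx^\delta$. Counting the free bursts that cover both $0$ and $k$ gives
\begin{equation}\label{Ek}
\E[\mathbb I_{E_k}\psi_0]\ge0.99\,\E[(R-|k|)_+\psi(R)]\ge\lambda/4\qquad\text{for }|k|\le(1/x-1)/2 .
\end{equation}

We have $2\I{X_t\le x}=1+\chi_t-\epsilon_t(1-\chi_t)$, and the signs are symmetric. For even $k\ne0$, we have $\varphi_1(j)\varphi_1(j+k)=\cos(\pi k/2)$. Therefore
\[
4[\Gamma_{0,k}(0,0)-\Gamma_{0,k}(x,x)]=\frac{1+\cos(\pi k/2)}2\,\E[\mathbb I_{E_k}(2\psi_0-\psi_0^2)]-\Cov(\chi_0,\chi_k).
\]
For $k=0$ the left-hand side is $O(\lambda)$. Since different bursts are independent, $\Cov(\chi_0,\chi_k)=\E[\mathbb I_{E_k}\psi_0^2]+O(\lambda^2)$.

Multiply by $K(k/B)(1-|k|/n)\cos(\pi k/2)$ and sum over $k$. Odd lags drop out. The first term on the right contributes nonnegative summands, at the multiples of $4$ only, and \eqref{Ek} bounds them from below. The sequence $\E[\mathbb I_{E_k}\psi_0^2]$ is at most $\lambda$ and decreases in $|k|$, so it contributes $O(\lambda)$ by summation by parts. We conclude that
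\begin{equation}\label{cusp}
\bar\f(\pi/2,0,0)-\bar\f(\pi/2,x,x)\ge c\lambda\min\big(B,(A/\lambda)^{1/\delta}\big)-C(\lambda+B\lambda^2).
\end{equation}

Let $\hat q$ be the sample median, and define $x_n$ by $F(x_n)=1/2+0.1\,n^{-1/2}$. By \eqref{sum},
\[
\hat F(x_n)-F(x_n)=\hat F(0)-1/2+o_P(n^{-1/2}).
\]
A bounded stationary sequence with summable mixing coefficients satisfies the central limit theorem (Ibragimov, 1962). Together with \eqref{fb}, this shows that $\p(\hat q>x_n)=\p(\hat F(x_n)<1/2)$ eventually exceeds $1/3$. On that event, $0.2\,n^{-1/2}\le\lambda(\hat q)=O_P(n^{-1/2})$, and \eqref{cusp} yields
\[
\sqrt{n/B}\,\big[\bar\f(\pi/2,0,0)-\bar\f(\pi/2,\hat q,\hat q)\big]\ge c\min\big(\sqrt B,\,A^{1/\delta}\sqrt{n^{1/\delta}/B}\big)-o_P(1)\ge cA^{1/\delta}-o_P(1).
\]
If the conclusion of (i) held, the left-hand side would be a difference of two variables, each converging in law to $H(1/2,1/2)$. By \eqref{fb}, this is impossible when $A$ is large.\qed

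\subsection{Proof of Proposition \ref{prop}}

Here $2\pi n\hat\f_{t_0}=Q:=\frac14\sum_{s,t\in\N}K((s-t)/B)\cos(\pi(s-t)/2)\epsilon_s\epsilon_t$.

Consider a free burst contained in $\N$, of length $R\in(k,2k]$ with $k$ large. Condition on everything except its sign $\sigma$ and its coin $\iota$. The terms of $Q$ that involve the burst add up to $\zeta=U(\iota)+\sigma U'(\iota)$, where $U$ collects the pairs inside the burst. Since $K\ge0$ and $K\ge1/2$ near zero,
\begin{equation}\label{jump}
U(1)-U(0)=\frac12\sum_{j\equiv2\ (\mathrm{mod}\ 4)}(R-|j|)_+K(j/B)\ge2\Delta,\qquad\Delta:=c\,k\min(k,B).
\end{equation}
So $\zeta$ takes four equally likely values, not necessarily distinct, whose range is at least $2\Delta$.

\medskip\noindent\emph{Part (i).} Let $\ell=n^{1/(1+\delta)}$ and $k:=\lfloor\min(\ell,B)\rfloor$. Call $s$ a \emph{candidate} if $[s,s+2k)\subset\N$ and $R_s\in(k,2k]$. The number of candidates is binomial, with mean $\lambda_n\ge cAnk^{-1-\delta}\ge cA$.

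Discard a candidate if its burst is not free, or if another candidate lies within distance $B+2k$. Given that $s$ is a candidate, this has probability at most $0.01+CABk^{-1-\delta}=0.01+o(1)$. By the Chebyshev and Markov inequalities, for large $A$, at least $\lambda_n/4$ candidates remain with probability at least $0.9$.

Condition on everything except the signs and coins of the remaining bursts. These bursts are more than $B$ apart, so $Q$ is a constant plus a sum of independent variables $\zeta$. By \eqref{jump}, each of them gives mass at most $3/4$ to any interval of length $\Delta$. By the Kolmogorov--Rogozin inequality (Rogozin, 1961), a sum of $N$ such variables gives mass at most $C/\sqrt N$ to any interval of length $\Delta$. The hypotheses imply $k^{3-\delta}\ge cB$, that is, $\Delta^2\lambda_n\ge cAnB$. Hence, for every $y>0$ and all large $n$,
\[
\sup_z\p\big(|Q-z|\le y\sqrt{nB}\big)\le0.1+C\,\frac{1+y\sqrt{nB}/\Delta}{\sqrt{\lambda_n}}\le0.1+\frac{C(1+y)}{\sqrt A}.
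\]
By \eqref{fb}, we can choose $y$ independently of $A$ so that $\p(2\pi|H(1/2,1/2)|<y)\ge0.9$. For large $A$, the displayed bound rules out the convergence.

\medskip\noindent\emph{Part (ii).} Let $k:=\lfloor\min(\ell,n)/4\rfloor$. The expected number of bursts contained in $\{1,\dots,T\}$ with length in $(k,2k]$ is at least $cATk^{-1-\delta}\ge cA$. As in part (i), for large $A$, one of them is free with probability at least $0.9$.

Take the first such burst and a window that contains it. By \eqref{jump}, that window satisfies $|Q-\E Q|\ge\Delta$ with conditional probability at least $1/4$, where $\E Q$ is the unconditional mean common to all windows. Finally, since $n\ge T^\eps$,
\[
\Delta\ge c\min\big(\ell\min(\ell,B),\,nB\big)\ge cT^{\eps/2}\sqrt{nB},
\]
which completes the proof.\qed

\end{document}
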